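\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\begin{document}

\title[Determinantal Demazure characters]{Type A Demazure characters (key polynomials) with Jacobi--Trudi determinants, avoidance of 4231 and 2413}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a permutation $\pi$ of $\{1,\dots,n\}$ and let the partition $\lambda$ vary. If $\pi$ avoids 312, then the Demazure characters indexed by $\lambda$ and $\pi$ are flagged Schur functions. So they are given by a determinant in which each row refers to just one part of $\lambda$. We find all permutations for which a determinant of this kind exists, with no restriction placed upon its size or its entries. They are the permutations that avoid 4231 and 2413.

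For these permutations we give an explicit $n\times n$ determinant. It applies to many cases in which the set of Demazure tableaux is not convex and the Schubert variety is singular. It specializes to determinants for the number of these tableaux and for the degree of this variety. For every other permutation we show that a cubic identity, which all such determinants satisfy, must fail. The same classification holds for Demazure atoms.
\end{abstract}

\maketitle

\noindent\textbf{MSC Codes.} 05E05, 05E10, 05A05, 14M15

\section{Introduction}

Fix $n\ge1$. Let $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ be a partition and let $\pi$ be a permutation of $[n]:=\{1,\dots,n\}$. The type A Demazure character $d_\lambda(\pi;x)$, also called a key polynomial or Demazure polynomial, is the generating function for a set $\mathcal D_\lambda(\pi)$ of semistandard tableaux of shape $\lambda$. When $\pi$ is decreasing it is the Schur function, which has the Jacobi--Trudi determinant. This paper asks which other Demazure polynomials have such a determinant.

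Reiner and Shimozono \cite{RS} and Postnikov and Stanley \cite{PS} found that $d_\lambda(\pi;x)$ is a flagged Schur function when $\pi$ avoids 312. Flagged Schur functions are determinants \cite{Wa}. Postnikov and Stanley also gave determinants for the degrees of the corresponding Schubert varieties. Proctor and Willis then showed how far the tableau route to these formulas extends. They proved that $\mathcal D_\lambda(\pi)$ is convex exactly under a parabolic version of 312-avoidance \cite{PW1}. They used this to list all coincidences with flagged Schur functions \cite{PW2}, and they obtained efficient Gessel--Viennot determinants in those cases \cite{PW3}. This leaves open whether a determinant can exist when convexity fails. Nothing in those results rules one out for any permutation.

Call $\pi$ \emph{determinantal} if the polynomials $d_\lambda(\pi;x)$ for all strict $\lambda$ are given by one determinant whose $i^{th}$ row depends upon $\lambda$ only through $\lambda_i$. The entries may be arbitrary, and further constant rows are allowed. The Jacobi--Trudi, bialternant, and flagged determinants have this form. So does any Gessel--Viennot determinant in which $\lambda_i$ positions the $i^{th}$ terminal in a fixed network with fixed sources.

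Our first main result is that $\pi$ is determinantal if it avoids 4231 and 2413. More precisely, for every partition $\lambda$ one then has
\[
d_\lambda(\pi;x)=\det\Big(\sum_{k\ge0}(-1)^k\,e_k(x_{c_j}^{-1},\dots,x_{a_i-1}^{-1})\;h_{\lambda_i-i+j+k}(x_j,\dots,x_{b_i})\Big)_{i,j\in[n]}.
\]
The bounds $a_i,b_i,c_j$ are read off from $\pi$ in Section 4, and the entries with $j>b_i$ are zero. Our second main result is that no other permutation is determinantal. Fix all but two of the parts of $\lambda$ and form a table of the $d_\lambda(\pi;x)$ as those two parts vary. For a determinantal permutation this table has rank at most two. We show that if $\pi$ contains 4231 or 2413, then some such table has rank at least three.

Duality transfers the known 312-avoiding determinants to the 231-avoiding permutations. For $n=4$ these two families cover 20 permutations. Of the remaining four, 3142 and 3412 are determinantal and 2413 and 4231 are not. The Schubert variety for 3412 is singular and the one for 2413 is smooth. So neither convexity nor smoothness governs the existence of a determinant.

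The proof of the formula builds upon the Schubert varieties ``defined by inclusions'' of Gasharov and Reiner \cite{GR}, in the rook placement description of Sj\"ostrand \cite{Sj}. \'Ulfarsson and Woo \cite{UW} showed that these varieties are local complete intersections, and they deduced product formulas for their local $K$-classes. We use a global presentation that is available when 4231 and 2413 are avoided. It gives local classes that factor row by row. The proof of the converse uses the localization coefficients of the nil Hecke ring \cite{Ku}. For determinants of a different kind, for Schubert polynomials, see \cite{HJLM}.

Our converse concerns the full characters for all strict shapes at once. It says nothing about a single shape, about shapes with a prescribed proper subset of column lengths, or about the numbers $|\mathcal D_\lambda(\pi)|$.

Section 2 contains the definitions. Section 3 converts the problem into a rank condition and shows that this condition survives certain deletions. Section 4 introduces the matrix. The two main results are proved in Sections 5 and 6. Section 7 treats tableau counts, degrees, and atoms, and Section 8 lists what remains open.

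\section{Demazure polynomials, determinantal permutations}

We write $v\in S_n$ as $(v_1,\dots,v_n)$ and multiply permutations as functions. Set $v[i]:=\{v_1,\dots,v_i\}$. The length of $v$ is $\ell(v)$, and $\le$ is the Bruhat order. By the tableau criterion, $v\le\pi$ if and only if for each $i$ the sorted list of $v[i]$ is entrywise at most that of $\pi[i]$. A permutation \emph{contains} 4231 if some four of its entries appear in that relative order, and otherwise it \emph{avoids} 4231. Other patterns are treated in the same way. A partition is \emph{strict} if its $n$ parts are distinct. The elementary and complete symmetric polynomials are $e_k$ and $h_k$. They are $1$ for $k=0$ and $0$ for $k<0$.

Set $K:=\mathbb Q(x_1,\dots,x_n)$. A permutation $v$ acts on $K$ by $x_t\mapsto x_{v_t}$. With $s_i$ the transposition of $i$ and $i+1$, the Demazure operators are
\[
D_i:=\frac1{1-x_{i+1}/x_i}+\frac1{1-x_i/x_{i+1}}\,s_i .
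\]
For a reduced word $\pi=s_{i_1}\cdots s_{i_l}$, the product $D_\pi:=D_{i_1}\cdots D_{i_l}$ depends only upon $\pi$. The \emph{Demazure polynomial} is $d_\lambda(\pi;x):=D_\pi\,x_1^{\lambda_1}\cdots x_n^{\lambda_n}$.

The \emph{key} $Y_\lambda(\pi)$ is the tableau of shape $\lambda$ whose columns of length $i$ have the entries $\pi[i]$. Let $\mathcal D_\lambda(\pi)$ be the set of semistandard tableaux whose right keys are entrywise at most $Y_\lambda(\pi)$. Then $d_\lambda(\pi;x)$ is the sum of the weight monomials of $\mathcal D_\lambda(\pi)$; see \cite{LS,PW1}. A key is its own right key. Hence $Y_\lambda(v)\in\mathcal D_\lambda(\pi)$ when $v\le\pi$.

We say that $\pi$ is \emph{determinantal} if there are a field $L\supseteq K$, an integer $N\ge n$, functions $\mathbf f_1,\dots,\mathbf f_n:\mathbb Z_{\ge0}\to L^N$, and vectors $\mathbf f_{n+1},\dots,\mathbf f_N\in L^N$ such that
\begin{equation}\label{eq:def}
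d_\lambda(\pi;x)=\det\big(\mathbf f_1(\lambda_1),\dots,\mathbf f_n(\lambda_n),\mathbf f_{n+1},\dots,\mathbf f_N\big)
\end{equation}
for every strict $\lambda$. A prefactor that does not depend upon $\lambda$ can be absorbed into a row.

Fix $i<j$ and fix the parts $\lambda_k$ for $k\ne i,j$. Choose three values for $\lambda_i$ and three for $\lambda_j$ so that all nine resulting tuples are strict partitions. Arrange their Demazure polynomials in a $3\times3$ matrix, with the rows indexed by $\lambda_i$ and the columns by $\lambda_j$. We say that $\pi$ \emph{satisfies the cubic identities} if every such matrix is singular.

\begin{fact}\label{fact:cubic}
A determinantal permutation satisfies the cubic identities.
\end{fact}

\begin{proof}
Fix all rows of \eqref{eq:def} except for the $i^{th}$ and $j^{th}$. If the fixed rows are dependent, the determinant vanishes. Otherwise it is a bilinear form in the other two rows that factors through the two-dimensional quotient of $L^N$ by the span of the fixed rows.
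\end{proof}

\section{Localization coefficients, the rank two condition}

Expanding the product that defines $D_\pi$ gives $D_\pi=\sum_{v\in S_n}r_\pi(v)\,v$ for unique $r_\pi(v)\in K$. Thus
\begin{equation}\label{eq:loc}
d_\lambda(\pi;x)=\sum_{v\in S_n}r_\pi(v)\,x_{v_1}^{\lambda_1}\cdots x_{v_n}^{\lambda_n}.
\end{equation}
The next fact is known \cite{Ku}. We include a short proof.

\begin{fact}\label{fact:support}
One has $r_\pi(v)\ne0$ if and only if $v\le\pi$.
\end{fact}

\begin{proof}
Only products of subwords of a reduced word appear in $D_\pi$, and these lie weakly below $\pi$. Now let $v\le\pi$ and suppose $r_\pi(v)=0$. Grade polynomials by giving $x_{v_i}$ the degree $n-i$. Set $\lambda_i:=m(n-i)$ and $S:=\sum_i(n-i)^2$. The weight of $Y_\lambda(v)$ appears in $d_\lambda(\pi;x)$ and has degree $mS$. By the rearrangement inequality, $\prod_i x_{u_i}^{\lambda_i}$ has degree at most $m(S-1)$ when $u\ne v$. Multiply \eqref{eq:loc} by a common denominator for the $r_\pi(u)$. The left side has degree at least $mS$. The right side has degree at most $m(S-1)+C$, where $C$ does not depend upon $m$. This is impossible for large $m$.
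\end{proof}

Let $i<j$. For each $k\ne i,j$ choose a vector $y_k=(y_k(1),\dots,y_k(n))\in K^n$. Define an $n\times n$ matrix $M=M^{ij}(y)$ by
\[
M_{st}:=\sum_{v\,:\;v_i=s,\ v_j=t}r_\pi(v)\prod_{k\ne i,j}y_k(v_k).
\]
Its diagonal is zero. We say that $\pi$ \emph{has rank two} if all of these matrices have rank at most two.

\begin{lem}\label{lem:rank}
If $\pi$ satisfies the cubic identities, then $\pi$ has rank two.
\end{lem}

\begin{proof}
Let $\xi(m)$ be the row vector $(x_1^m,\dots,x_n^m)$. Choose disjoint intervals $I_1>\dots>I_n$ of nonnegative integers, each with $\binom{n+2}3\ge n$ elements. Every $\lambda\in I_1\times\dots\times I_n$ is strict. Fix $\lambda_k\in I_k$ and set $y_k:=\xi(\lambda_k)$ for $k\ne i,j$. Then \eqref{eq:loc} reads $d_\lambda(\pi;x)=\xi(\lambda_i)\,M\,\xi(\lambda_j)^T$. By hypothesis, the table of these values over $I_i\times I_j$ has rank at most two. By Vandermonde's determinant, the vectors $\xi(m)$ for $m$ in either interval span $K^n$. So $M$ has rank at most two for these $y_k$.

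Each $3\times3$ minor of $M^{ij}(y)$ is a cubic form in each $y_k$. A cubic form $\sum_\alpha c_\alpha y^\alpha$ takes the value $\sum_\alpha c_\alpha(x^\alpha)^m$ at $\xi(m)$. The $\binom{n+2}3$ monomials $x^\alpha$ are distinct. So if the form vanishes at $\xi(m)$ for all $m\in I_k$, Vandermonde's determinant shows that it is zero. Apply this to one $k$ at a time.
\end{proof}

The \emph{extreme} entries of a permutation are its first, last, largest, and smallest entries. To \emph{delete} an entry, remove it and renumber the other entries in order.

\begin{lem}\label{lem:delete}
Let $\pi'\in S_{n-1}$ be obtained from $\pi$ by deleting an extreme entry. If $\pi$ has rank two, then so does $\pi'$.
\end{lem}

\begin{proof}
Let $\tau$ be the involution of $K$ given by $x_t\mapsto1/x_{n+1-t}$, and let $w_0$ be the decreasing permutation. Then $\tau D_i\tau=D_{n-i}$, and so $r_{w_0\pi w_0}(w_0vw_0)=\tau(r_\pi(v))$. Hence conjugation by $w_0$ preserves the rank two condition. It exchanges first with last and largest with smallest. So we may assume that the deleted entry $\pi_l$ is the largest or the first.

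For $v$ with $v_l=\pi_l$, let $v'$ be obtained by deleting $v_l$. Let $\iota$ send $x_1,\dots,x_{n-1}$ in order to the variables other than $x_{\pi_l}$. We claim that there are nonzero elements $g$ and $g_k(t)$ of $K$, for $k\ne l$ and $t\ne\pi_l$, such that
\begin{equation}\label{eq:delete}
r_\pi(v)=g\cdot\iota\big(r_{\pi'}(v')\big)\prod_{k\ne l}g_k(v_k)\qquad\text{whenever }v_l=\pi_l .
\end{equation}

First let $\pi_l=n$. Set $c:=s_{n-1}\cdots s_l$. Then $\pi=\pi'c$ with the lengths adding, and so $D_\pi=D_{\pi'}D_c$. The permutations that appear in $D_{\pi'}$ fix $n$. Of those that appear in $D_c$, only $c$ sends $l$ to $n$. Its coefficient is $r_c(c)=\prod_{t=l}^{n-1}(1-x_t/x_n)^{-1}$. Therefore
\[
r_\pi(v)=r_{\pi'}(v')\cdot v'\big(r_c(c)\big)=r_{\pi'}(v')\prod_{k>l}(1-x_{v_k}/x_n)^{-1}.
\]

Next let $l=1$. Set $c:=s_{\pi_1-1}\cdots s_1$. Then $\pi=c\pi''$ with the lengths adding, where $\pi''$ fixes $1$ and acts as $\pi'$ on $\{2,\dots,n\}$. The permutations that appear in $D_{\pi''}$ fix $1$. Of those that appear in $D_c$, only $c$ sends $1$ to $\pi_1$. It sends $x_2,\dots,x_n$ in order to the variables other than $x_{\pi_1}$. Therefore $r_\pi(v)=r_c(c)\,\iota(r_{\pi'}(v'))$. This proves \eqref{eq:delete}.

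Now consider one of the matrices for $\pi'$, and apply $\iota$ to it. Form the corresponding matrix for $\pi$ as follows. Take $y_l$ to be the indicator vector of $\pi_l$. For the other vectors use the images under $\iota$ of the given ones, with their entries divided by the $g_k(t)$. By \eqref{eq:delete}, removing row and column $\pi_l$ from this matrix produces the given one with its rows and columns rescaled by nonzero factors.
\end{proof}

\section{Hulls, the Jacobi--Trudi matrix}

Fix $\pi\in S_n$. For $i,j,t\in[n]$ set
\begin{align*}
a_i&:=\min\{\pi_i,\dots,\pi_n\}, & b_i&:=\max\{\pi_1,\dots,\pi_i\},\\
c_j&:=a_i\text{ for the least $i$ with }b_i\ge j, & p(t)&:=\max\{i:\pi_i\le t\}.
\end{align*}
These four sequences weakly increase. We have $a_i\le i\le b_i$, $c_j\le j$, and $t\le b_{p(t)}$. The definitions give
\begin{equation}\label{eq:galois}
a_i\le t\iff i\le p(t),\qquad c_j\le t\iff j\le b_{p(t)},\qquad j\le b_i\ \Longrightarrow\ c_j\le a_i .
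\end{equation}
Set $m_t:=b_{p(t)}-p(t)$. By \eqref{eq:galois},
\begin{equation}\label{eq:mt}
m_t=\#\{i:a_i>t\}-\#\{j:c_j>t\}.
\end{equation}
We say that $v\in S_n$ is \emph{in the hull} of $\pi$ if $a_i\le v_i\le b_i$ for all $i$.

\begin{fact}\label{fact:hull}
If $\pi$ avoids 4231 and 2413, then $v\le\pi$ if and only if $v$ is in the hull of $\pi$.
\end{fact}

\noindent The main theorem of \cite{Sj} says that this conclusion holds exactly when $\pi$ avoids 4231, 35142, 42513, and 351624; see also Theorem 4.2 of \cite{GR}. Each of the last three patterns contains 2413.

Each of our two patterns is responsible for one direction of the following lemma.

\begin{lem}\label{lem:pairs}
Let $\pi$ avoid 4231 and 2413. Let $i<k$ and set $t:=\pi_i$. Then
\[
t<\pi_k<b_i\quad\iff\quad k>p(t)\ \text{ and }\ \pi_k<b_{p(t)}.
\]
Consequently $\ell(\pi)=\sum_i(b_i-i)-\sum_tm_t$.
\end{lem}

\begin{proof}
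Note that $i\le p(t)$. Suppose $t<\pi_k<b_i$. Then $b_i=\pi_g$ for some $g<i$. If $k\le p(t)$, then $k<p(t)$ and the positions $g<i<k<p(t)$ carry the pattern 4231. So $k>p(t)$. Also $\pi_k<b_i\le b_{p(t)}$.

Conversely, suppose $k>p(t)$ and $\pi_k<b_{p(t)}$. Then $\pi_k>t$. If $\pi_k>b_i$, then $b_{p(t)}=\pi_g$ for some $g$ with $i<g<p(t)$. The positions $i<g<p(t)<k$ then carry the pattern 2413. So $\pi_k<b_i$.

For each $i$ there are $b_i-i$ positions $k>i$ with $\pi_k<b_i$. Such a pair $(i,k)$ is either an inversion or satisfies the left condition. For each $t$ there are $m_t$ positions $k$ that satisfy the right condition. This gives the formula for $\ell(\pi)$.
\end{proof}

Let $\lambda$ be a partition. Define an $n\times n$ matrix $J=J_\lambda(\pi)$ by setting $J_{ij}:=0$ for $j>b_i$ and
\[
J_{ij}:=\sum_{k=0}^{a_i-c_j}(-1)^k\,e_k(x_{c_j}^{-1},\dots,x_{a_i-1}^{-1})\;h_{\lambda_i-i+j+k}(x_j,\dots,x_{b_i})\qquad\text{for }j\le b_i .
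\]
Its $i^{th}$ row depends upon $\lambda$ only through $\lambda_i$. If $\pi_n=1$, then every $a_i$ and $c_j$ is $1$ and $J$ is a flagged Jacobi--Trudi matrix, as in \cite{PW3}.

For example, let $\pi=(3,1,2)$. Here $a=(1,1,2)$, $b=(3,3,3)$, and $c=(1,1,1)$. For $\lambda=(1,1,0)$ we get
\[
\det J=\det\begin{pmatrix}
h_1(x_1,x_2,x_3)&h_2(x_2,x_3)&x_3^3\\
1&h_1(x_2,x_3)&x_3^2\\
0&-1/x_1&1-x_3/x_1
\end{pmatrix}=x_1x_2+x_1x_3 .
\]
This is $d_\lambda(\pi;x)$.

\section{Sufficient condition for a determinant}

Throughout this section $\pi$ avoids 4231 and 2413. We realize its Schubert variety as the zero scheme of a regular section on a smooth variety, and we compute the Demazure polynomials by localization there.

Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\mathbb C^n$, and let $E_t$ be the span of its first $t$ vectors. Let the diagonal torus act on $\epsilon_t$ by the character $x_t^{-1}$. Its fixed points among the complete flags $F=(F_1\subset\dots\subset F_n)$ are the flags $F^v$ with $F^v_i=\langle\epsilon_{v_1},\dots,\epsilon_{v_i}\rangle$. Let $B$ be the stabilizer of the flag $E$. The Schubert variety $X(\pi)$ is the union of the orbits $BF^v$ for $v\le\pi$. It is irreducible of dimension $\ell(\pi)$. Let $\mathcal L_\lambda$ be the line bundle $\bigotimes_i\big((F_i/F_{i-1})^*\big)^{\otimes\lambda_i}$. The Demazure character formula \cite[Section 3.3]{BK} says that $d_\lambda(\pi;x)$ is the equivariant Euler characteristic $\chi(X(\pi),\mathcal L_\lambda)$.

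Let $Y$ be the variety of flags with $F_i\subseteq E_{b_i}$ for all $i$. It is a tower of projective bundles, since $F_i/F_{i-1}$ is an arbitrary line in $E_{b_i}/F_{i-1}$. So $Y$ is smooth and irreducible of dimension $\sum_i(b_i-i)$. It contains $F^v$ when $v_i\le b_i$ for all $i$. The cotangent characters there are the $x_u/x_{v_i}$ for $i\in[n]$ and $u\in[b_i]\setminus v[i]$. On $Y$ form the equivariant bundle
\[
\mathcal N:=\bigoplus_{t\in[n]}\operatorname{Hom}\big(\mathbb C\epsilon_t,\;E_{b_{p(t)}}/F_{p(t)}\big).
\]
It has rank $\sum_tm_t$. The inclusions $\mathbb C\epsilon_t\subseteq E_{b_{p(t)}}$ define an invariant section $\sigma$ of $\mathcal N$.

\begin{prop}\label{prop:zero}
The section $\sigma$ is regular, and its zero scheme $Z$ is $X(\pi)$.
\end{prop}

\begin{proof}
A flag $F\in Y$ lies in $Z$ when $\epsilon_t\in F_{p(t)}$ for all $t$. Since $p$ weakly increases, this says that $E_t\subseteq F_{p(t)}$ for all $t$. So the set $Z$ is a union of $B$-orbits. It contains $F^v\in Y$ exactly when $i\le p(v_i)$ for all $i$. By \eqref{eq:galois} this means that $v$ is in the hull of $\pi$. Fact \ref{fact:hull} now gives $Z=X(\pi)$ as sets. By Lemma \ref{lem:pairs}, its codimension in $Y$ is the rank of $\mathcal N$. Hence $\sigma$ is regular and $Z$ is Cohen--Macaulay. To see that $Z$ is reduced, it suffices to show that it is smooth at one point.

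The fiber of $\mathcal N$ at $F^\pi$ has a basis consisting of the maps $\epsilon_t\mapsto\epsilon_{\pi_k}$ with $k>p(t)$ and $\pi_k<b_{p(t)}$. Fix such a pair $(t,k)$ and let $\pi_i=t$. Lemma \ref{lem:pairs} gives $\pi_k<b_i$. So replacing the $i^{th}$ basis vector $\epsilon_t$ of $F^\pi$ by $\epsilon_t+z\epsilon_{\pi_k}$ defines a curve in $Y$. Along this curve $\epsilon_t\equiv-z\epsilon_{\pi_k}$ modulo $F_{p(t)}$, while the other components of $\sigma$ remain zero. Thus the differential of $\sigma$ at $F^\pi$ is surjective, and $Z$ is smooth there.
\end{proof}

\begin{thm}\label{thm:formula}
If $\pi$ avoids 4231 and 2413, then $d_\lambda(\pi;x)=\det J_\lambda(\pi)$ for every partition $\lambda$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:zero}, the Koszul complex of $\sigma$ resolves the structure sheaf of $X(\pi)$ on $Y$. The Lefschetz fixed point formula \cite[Section 5.11]{CG} gives
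\begin{equation}\label{eq:AB}
d_\lambda(\pi;x)=\sum_{F^v\in Y}\ \prod_ix_{v_i}^{\lambda_i}\cdot
\frac{\prod_t\ \prod_{u\in[b_{p(t)}]\setminus v[p(t)]}(1-x_u/x_t)}{\prod_i\ \prod_{u\in[b_i]\setminus v[i]}(1-x_u/x_{v_i})}.
\end{equation}
If $v$ is not in the hull, then $t\notin v[p(t)]$ for some $t$, and the factor with $u=t$ in the numerator vanishes. So let $v$ be in the hull.

The $i^{th}$ factor of the denominator is
\[
x_{v_i}^{-(b_i-i)}\ \frac{\prod_{u\in[b_i],\,u\ne v_i}(x_{v_i}-x_u)}{\prod_{k<i}(x_{v_i}-x_{v_k})}.
\]
The product of the $x_{v_i}-x_{v_k}$ over all $k<i$ is $\operatorname{sgn}(v)\prod_{t<u}(x_u-x_t)$. The set $[b_{p(t)}]\setminus v[p(t)]$ is obtained from $\{v_k:k>p(t)\}$ by removing all $u>b_{p(t)}$. So the $t^{th}$ factor of the numerator is
\[
(-x_t)^{-m_t}\ \frac{\prod_{k>p(t)}(x_{v_k}-x_t)}{\prod_{u>b_{p(t)}}(x_u-x_t)}.
\]
By \eqref{eq:galois}, we have $k>p(t)$ exactly when $t<a_k$. So the factors $x_{v_k}-x_t$ here cancel the factors $x_{v_i}-x_u$ with $u<a_i$ above. The factors $x_u-x_t$ that survive are those with $t<u\le b_{p(t)}$, that is, with $c_u\le t<u$. Hence the term for $v$ in \eqref{eq:AB} is
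\begin{equation}\label{eq:term}
\operatorname{sgn}(v)\,\mu^{-1}\Delta\prod_iG_{i,v_i},\qquad\text{where }\ \mu:=\prod_t(-x_t)^{m_t},\quad\Delta:=\prod_j\prod_{c_j\le t<j}(x_j-x_t),
\end{equation}
and
\[
G_{it}:=\frac{x_t^{\lambda_i+b_i-i}}{\prod_{a_i\le u\le b_i,\ u\ne t}(x_t-x_u)}\qquad\text{for }a_i\le t\le b_i .
\]
Set $G_{it}:=0$ for all other $t$. Then $d_\lambda(\pi;x)=\mu^{-1}\Delta\det G$.

Next we clear the denominators with column operations. Define $Q_{tj}:=\prod_{c_j\le u<j}(x_t-x_u)$ for $t\ge j$ and $Q_{tj}:=0$ for $t<j$. This matrix is triangular with determinant $\Delta$. Therefore
\begin{equation}\label{eq:GQ}
d_\lambda(\pi;x)=\mu^{-1}\det(GQ).
\end{equation}
If $j>b_i$, then $(GQ)_{ij}=0$. Let $j\le b_i$, so that $c_j\le a_i$. Then the product defining $Q_{tj}$ is also correct for $a_i\le t<j$, since it vanishes there. So $(GQ)_{ij}$ is the divided difference, at the points $x_{a_i},\dots,x_{b_i}$, of the polynomial
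\begin{equation}\label{eq:poly}
z^{\lambda_i+b_i-i}\prod_{c_j\le u<j}(z-x_u).
\end{equation}
For $m\ge0$ the divided difference of $z^m$ at these points is $h_{m-b_i+a_i}(x_{a_i},\dots,x_{b_i})$. Hence $(GQ)_{ij}$ is the coefficient of $z^{\lambda_i-i+j+a_i-c_j}$ in the power series
\[
\frac{\prod_{c_j\le u<j}(1-x_uz)}{\prod_{a_i\le u\le b_i}(1-x_uz)}
=\frac{\prod_{c_j\le u<a_i}(1-x_uz)}{\prod_{j\le u\le b_i}(1-x_uz)}.
\]
In the numerator on the right, write $1-x_uz=-x_uz\,(1-x_u^{-1}z^{-1})$. This gives
\[
(GQ)_{ij}=J_{ij}\prod_{u<a_i}(-x_u)\Big/\prod_{u<c_j}(-x_u).
\]
This equation also holds when $j>b_i$, where both sides are zero. By \eqref{eq:mt}, the product of these row and column factors is $\mu$. So $\det(GQ)=\mu\det J$, and \eqref{eq:GQ} finishes the proof.
\end{proof}

\section{Necessary condition for a determinant}

Lemma \ref{lem:delete} reduces the converse to two families of permutations. For the first family it is enough to know which coefficients $r_\pi(v)$ vanish. For the second we need their values.

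\begin{lem}\label{lem:4231}
Suppose $\pi_1=n$, $\pi_n=1$, and $\pi_i<\pi_{i+1}$ for some $i$. Then $\pi$ does not have rank two.
\end{lem}

\begin{proof}
Here $2\le i\le n-2$. Set $\alpha:=\pi_i$ and $\beta:=\pi_{i+1}$, so that $1<\alpha<\beta<n$. Consider the 24 permutations $v$ that agree with $\pi$ outside the positions $1,i,i+1,n$. The comparison of $v[k]$ with $\pi[k]$ in the tableau criterion holds automatically for $k<i$ because $\pi_1=n$, and for $k>i$ because $\pi_n=1$. For $k=i$ it compares $\{v_1,v_i\}$ with $\{\alpha,n\}$. So by Fact \ref{fact:support}, for these $v$ we have
\begin{equation}\label{eq:missing}
r_\pi(v)=0\iff\{v_1,v_i\}=\{\beta,n\}.
\end{equation}

Form $M=M^{1,i+1}(y)$, taking $y_k$ to be the indicator vector of $\pi_k$ for $k\notin\{1,i,i+1,n\}$. Regard the entries of $y_i$ and $y_n$ as indeterminates. Since the diagonal of $M$ is zero, its principal minor on $\{1,\alpha,\beta\}$ is
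\[
M_{1\alpha}M_{\alpha\beta}M_{\beta1}+M_{1\beta}M_{\beta\alpha}M_{\alpha1}.
\]
Each of these six entries is a sum over two permutations, and each is a nonzero polynomial by \eqref{eq:missing}. The indeterminate $y_n(1)$ cannot appear in an entry that has a subscript $1$. It does appear in $M_{\alpha\beta}$, from the permutation with $(v_1,v_i,v_{i+1},v_n)=(\alpha,n,\beta,1)$. It does not appear in $M_{\beta\alpha}$, since the permutation with $(v_1,v_i,v_{i+1},v_n)=(\beta,n,\alpha,1)$ has $r_\pi(v)=0$. So $y_n(1)$ appears in the first product and not in the second. The minor is therefore a nonzero polynomial. Since $K$ is infinite, it is nonzero for some $y_i,y_n\in K^n$.
\end{proof}

\begin{lem}\label{lem:2413}
Let $n\ge4$ and $\pi=(2,\,n,\,n-2,\,n-3,\dots,3,\,1,\,n-1)$. Then $\pi$ does not have rank two.
\end{lem}

\begin{proof}
Let $w$ be the longest permutation that fixes $1$ and $n$. Then $\pi=s_1s_{n-1}w$ with the lengths adding, so $D_\pi=D_1D_{n-1}D_w$. The Weyl character formula for $D_w$ is
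\[
D_w=\sum_u\ \prod_{2\le k<l\le n-1}(1-x_{u_l}/x_{u_k})^{-1}\,u,
\]
where $u$ runs over the permutations that fix $1$ and $n$. The operators $D_1$ and $D_{n-1}$ involve disjoint pairs of variables. It follows that $r_\pi(v)=0$ unless $v_1\in\{1,2\}$ and $v_n\in\{n-1,n\}$. In that case
\[
r_\pi(v)=\gamma(v_1)\,\gamma'(v_n)\prod_{2\le k<l\le n-1}(1-x_{v_l}/x_{v_k})^{-1},
\]
where the nonzero factors $\gamma(v_1)$ and $\gamma'(v_n)$ are coefficients of $D_1$ and $D_{n-1}$.

Form $M=M^{2,n-1}(y)$. Take all entries of $y_1$ and $y_n$ to be $1$, and take $y_k$ to be the indicator vector of $\pi_k$ for $3\le k\le n-2$. Consider the principal submatrix on $\{1,2,n-1,n\}$. Its two diagonal $2\times2$ blocks vanish, since they leave no admissible value for $v_1$ or for $v_n$. Let $s\in\{1,2\}$ and $t\in\{n-1,n\}$. Exactly one permutation contributes to $M_{st}$. Its first entry is determined by $s$ and its last entry by $t$. So $M_{st}$ is $1/(x_s-x_t)$ times a nonzero function of $s$ times a nonzero function of $t$. The same is true of $M_{ts}$. Thus the two off-diagonal blocks are rescaled Cauchy matrices, which are nonsingular. Hence $M$ has rank at least four.
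\end{proof}

\begin{thm}\label{thm:converse}
If $\pi$ has rank two, then $\pi$ avoids 4231 and 2413.
\end{thm}

\begin{proof}
Let $\pi\in S_n$ be a counterexample with $n$ minimal. By Lemma \ref{lem:delete}, deleting an extreme entry leaves a permutation that avoids both patterns. So every occurrence of either pattern in $\pi$ includes all of the extreme entries of $\pi$.

Suppose $\pi$ contains 4231. The first entry of such an occurrence is its largest and the last is its smallest. So $\pi_1=n$ and $\pi_n=1$. The two middle entries show that $\pi$ is not decreasing. This contradicts Lemma \ref{lem:4231}.

So $\pi$ avoids 4231 and contains 2413. The occurrence must be $(\pi_1,n,1,\pi_n)$, with $1<\pi_1<\pi_n<n$. Let $n$ and $1$ be in the positions $f<g$, and let $\pi_k$ be any other entry. In each of the following cases we exhibit an occurrence of 2413 that omits an extreme entry:
\[
\begin{array}{ll}
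k<f\text{ and }\pi_k<\pi_n: & (\pi_k,n,1,\pi_n),\\
k<g\text{ and }\pi_k>\pi_n: & (\pi_1,\pi_k,1,\pi_n),\\
k>f\text{ and }\pi_k<\pi_1: & (\pi_1,n,\pi_k,\pi_n),\\
k>g\text{ and }\pi_k>\pi_1: & (\pi_1,n,1,\pi_k).
\end{array}
\]
So none of these cases arises. Hence $f<k<g$ and $\pi_1<\pi_k<\pi_n$ for every such $k$. These entries decrease, since otherwise two of them would form 4231 together with $n$ and $1$. Thus $\pi$ is the permutation of Lemma \ref{lem:2413}, and this is again a contradiction.
\end{proof}

Combining Theorem \ref{thm:formula}, Fact \ref{fact:cubic}, Lemma \ref{lem:rank}, and Theorem \ref{thm:converse} gives the classification:

\begin{cor}\label{cor:main}
The following are equivalent for $\pi\in S_n$:

\noindent(i) $\pi$ avoids 4231 and 2413.

\noindent(ii) $d_\lambda(\pi;x)=\det J_\lambda(\pi)$ for every partition $\lambda$.

\noindent(iii) $\pi$ is determinantal.

\noindent(iv) $\pi$ satisfies the cubic identities.
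\end{cor}

\noindent So whenever any determinant of the form \eqref{eq:def} works, however large, the $n\times n$ determinant of Section 4 works.

\section{Tableau counts, degrees, atoms}

Set $\kappa_{ij}:=b_i-a_i+c_j-j$ and $m:=\sum_tm_t$. In the next statement, the entries with $j>b_i$ or $\kappa_{ij}<0$ are taken to be zero.

\begin{cor}\label{cor:count}
Let $\pi$ avoid 4231 and 2413. For every partition $\lambda$,
\[
|\mathcal D_\lambda(\pi)|=(-1)^m\det\left(\binom{\lambda_i+b_i-i}{\kappa_{ij}}\right).
\]
If $\lambda$ is strict, then the degree of $X(\pi)$ in the embedding given by $\mathcal L_\lambda$ is
\[
(-1)^m\,\ell(\pi)!\ \det\big(\lambda_i^{\kappa_{ij}}/\kappa_{ij}!\big).
\]
\end{cor}

\begin{proof}
Set each $x_t$ to $1$ in \eqref{eq:GQ}. The divided difference of \eqref{eq:poly} becomes the coefficient of $(z-1)^{b_i-a_i}$ in $z^{\lambda_i+b_i-i}(z-1)^{j-c_j}$. This is the displayed binomial coefficient.

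By \eqref{eq:mt} we have $m=\sum_ia_i-\sum_jc_j$. So along each term of the determinant the $\kappa_{ij}$ sum to $\sum_i(b_i-i)-m$, which is $\ell(\pi)$ by Lemma \ref{lem:pairs}. The Hilbert polynomial of $X(\pi)$ is $k\mapsto|\mathcal D_{k\lambda}(\pi)|$. Take its coefficient of $k^{\ell(\pi)}$.
\end{proof}

\noindent The second formula extends the determinantal degree formula of \cite{PS} beyond the 312-avoiding permutations.

Replacing each $D_i$ by $\bar D_i:=D_i-1$ defines $\bar D_\pi$ and the \emph{Demazure atom} $\bar d_\lambda(\pi;x):=\bar D_\pi x^\lambda$. For strict $\lambda$ this is the generating function for the tableaux whose right key equals $Y_\lambda(\pi)$ \cite{LS}.

\begin{cor}
The atoms $\bar d_\lambda(\pi;x)$ for strict $\lambda$ are given by a determinant of the form \eqref{eq:def} if and only if $\pi$ avoids 4231 and 2413.
\end{cor}

\begin{proof}
Let $*$ be the involution $x_t\mapsto1/x_t$ of $K$, and set $x^\delta:=\prod_ix_i^{n-i}$. A direct computation gives $\bar D_i=-x^{-\delta}\circ*\circ D_i\circ*\circ x^\delta$. So the coefficient of $v$ in $\bar D_\pi$ is
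\[
\bar r_\pi(v)=(-1)^{\ell(\pi)}\,x^{-\delta}\,r_\pi(v)^*\prod_ix_{v_i}^{n-i}.
\]
Suppose the atoms are given by such a determinant. The proofs of Fact \ref{fact:cubic} and Lemma \ref{lem:rank} show that the matrices $M^{ij}(y)$ formed from $\bar r_\pi$ have rank at most two. The displayed relation transfers this property to $r_\pi$, and Theorem \ref{thm:converse} applies.

Conversely, let $\pi$ avoid both patterns. The functions $\lambda\mapsto\prod_ix_{v_i}^{\lambda_i}$ for $v\in S_n$ are linearly independent over $K$, by Vandermonde's determinant on the intervals in the proof of Lemma \ref{lem:rank}. So \eqref{eq:loc} and \eqref{eq:term} give $r_\pi(v)=\operatorname{sgn}(v)\,\mu^{-1}\Delta\prod_iG^0_{i,v_i}$ for all $v$, where $G^0$ is the matrix $G$ for $\lambda=0$. Hence
\[
\bar d_\lambda(\pi;x)=(-1)^{\ell(\pi)}\,x^{-\delta}\,(\mu^{-1}\Delta)^*\,\det\big((G^0_{it})^*\,x_t^{\lambda_i+n-i}\big).\qedhere
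\]
\end{proof}

\section{Parabolic cases, open questions}

Let $R\subseteq[n-1]$ be the set of column lengths of $\lambda$ that are less than $n$. Then $d_\lambda(\pi;x)$ depends only upon the sets $\pi[i]$ for $i\in R$, that is, upon the $R$-permutation of \cite{PW1} determined by $\pi$. So Theorem \ref{thm:formula} gives a determinant for every $R$-permutation that has a lift to $S_n$ avoiding 4231 and 2413. This includes the $R$-312-avoiding ones, which have 312-avoiding lifts \cite[Section 11]{PW2}. It also includes cases with nonconvex tableau sets, such as $(3;1,4;2)$ for $R=\{1,3\}$. We do not know whether a converse holds for a fixed $R\ne[n-1]$. Our obstruction requires the parts to vary independently.

Three other questions are left open here. Are there further permutations for which the number $|\mathcal D_\lambda(\pi)|$, or the degree of $X(\pi)$, is a determinant of the form \eqref{eq:def}? Are there further permutations with determinants in which some parts of $\lambda$ occupy rows and the others occupy columns? Finally, Alexandersson and Alhajjar \cite{AA} conjectured that $k\mapsto|\mathcal D_{k\lambda}(\pi)|$ has nonnegative coefficients for all $\lambda$ and $\pi$. Jochemko and Menon \cite{JM} proved this when $\pi$ avoids 312. Our results do not settle that conjecture.

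\end{document}
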